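\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\def\cX{\mathcal{X}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\an{^{\mathrm{an}}}
\def\et{\mathrm{et}}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}

\title[Betti numbers of dual complexes]{Sharp lower bounds for the Betti numbers of dual complexes of degenerations}
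\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Up to homotopy, any finite complex is the dual complex of a projective variety with simple normal crossings. It is not known which complexes occur when the variety is the special fiber of a projective degeneration. We determine how small the Betti numbers of such a complex can be in terms of its first cohomology. The cup product attaches slopes $\mu_1,\dots,\mu_n$ to $H^1$, and we prove that the Poincar\'e polynomial dominates $\prod_j(1+\mu_jt)$ coefficient by coefficient. This holds in every dimension and characteristic, and products of curves give equality. In particular, $b_2\geq b_1^2/4$ unless the cup product vanishes on a subspace of $H^1$ of dimension greater than $b_1/2$.

We give two applications. The first is the same inequality for the Berkovich space of any smooth projective variety over a local field, or over a complete discretely valued field of residue characteristic zero. The second concerns fundamental groups of dual complexes: outside the exceptional case above, the number of relations is at least quadratic in $b_1$, and $b_1$ of a finite covering is at most of the order of the square root of the degree.
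\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background}

When a smooth projective variety $X$ degenerates to a divisor with simple normal crossings, the intersections of the components are recorded by the {\em dual complex} $\Delta$. For a semistable degeneration, $\Delta$ has the homotopy type of the Berkovich space $X\an$ \cite{Ber1}. We refer to \cite{Payne} for a survey.

The {\em realization problem} asks which homotopy types arise in this way. For curves, all connected graphs do. If the normal crossing variety is not required to be a fiber of a degeneration, then there is no restriction in any dimension, by Kapovich and Koll\'ar \cite{KK,Kol}. For degenerations of surfaces, Cartwright \cite{Car1,Car2} used the Hodge index theorem on the components to exclude certain homeomorphism types. Upper bounds for the Betti numbers of $\Delta$ in terms of $X$ come from the monodromy filtration, as in Helm--Katz \cite{HK}.

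This paper is about lower bounds. The model is the Castelnuovo--de Franchis inequality $p_g\geq 2q-3$ for a complex surface with no pencil of genus at least two, which says that many $1$-forms force many $2$-forms. The corresponding part of the realization problem is the following question:
\begin{center}
{\em How much higher cohomology does $H^1(\Delta)$ force on $\Delta$?}
\end{center}
The classical argument counts the dimension of a Grassmannian, so it can only give bounds that are linear in $b_1$. We show that the correct bound in degree $k$ is a polynomial of degree $k$, and we find it exactly.

\subsection*{Main Result: Product inequality}

Let $A$ be a graded-commutative $\R$-algebra and let $U\subseteq A^1$ be a subspace of finite dimension $b\geq1$. The {\em cup length} $\cl(W)$ of a subspace $W\subseteq U$ is the largest number of elements of $W$ with non-zero product. Put $n=\cl(U)$ and
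\[\nu(j)=\max\{\dim W : W\subseteq U,\ \cl(W)\leq j\},\qquad 0\leq j\leq n.\]
Thus $\nu(0)=0$ and $\nu(n)=b$. The number $\nu(1)$ is the largest dimension of an {\em isotropic} subspace, meaning a subspace on which the product vanishes. Let $\overline{\nu}:[0,n]\to\R$ be the least concave majorant of $\nu$. The {\em slopes} of $U$ are the numbers
\[\mu_j=\overline{\nu}(j)-\overline{\nu}(j-1),\qquad \mu_1\geq\cdots\geq\mu_n>0,\qquad \mu_1+\cdots+\mu_n=b.\]
We call $U$ {\em semistable} if the slopes are equal. Equivalently, $\cl(W)/n\geq\dim W/b$ for all $W\subseteq U$.

\begin{theorem}[Product inequality]\label{Thm.Main}
Let $\Delta$ be the dual complex of a projective degeneration, of any dimension and in any characteristic, with $b_1(\Delta)\geq1$. Let $\mu_1,\dots,\mu_n$ be the slopes of $H^1(\Delta,\R)$. Then for every $k$ we have
\begin{equation}\label{Eq.Main}
b_k(\Delta)\ \geq\ \rank\left(\Lambda^kH^1(\Delta,\R)\to H^k(\Delta,\R)\right)\ \geq\ e_k(\mu_1,\dots,\mu_n),
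\end{equation}
where $e_k$ is the $k$-th elementary symmetric polynomial.
\end{theorem}

A product of curves whose dual graphs have first Betti numbers $g_1\geq\cdots\geq g_n\geq1$ has slopes $g_1,\dots,g_n$ and Betti numbers $e_k(g_1,\dots,g_n)$ (Example \ref{Ex.Product}). Hence for any integral slopes, \eqref{Eq.Main} is attained in all degrees at once. Two cases have a simple form.

\begin{corollary}[Castelnuovo--de Franchis inequalities]\label{Cor.CdF}
Let $\Delta$ be as in Theorem \ref{Thm.Main}, with $b=b_1(\Delta)$. Let $g$ be the largest dimension of an isotropic subspace of $H^1(\Delta,\R)$.
\begin{enumerate}
\item The cup product $\Lambda^2H^1\to H^2$ has rank at least $b^2/4$ if $g\leq b/2$, and at least $g(b-g)$ if $g\geq b/2$.
\item If $H^1(\Delta,\R)$ is semistable of cup length $n$, then $b_k(\Delta)\geq\binom nk(b/n)^k$.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{Thm.Main} has three steps. First, each class in $H^1(\Delta,\R)$ has a harmonic representative $a$. The square of a local primitive of $a$ defines a numerical divisor class $E(a)$ on the special fiber $Y$. For an ample class $L$ and $d=\dim Y$, we compute
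\begin{equation}\label{Eq.IntroFormula}
E(a_1)\cdots E(a_k)\cdot L^{d-k}\cdot[Y]=\frac{2^k}{k!}\,\|a_1\wedge\cdots\wedge a_k\|^2,
\end{equation}
where the right-hand side is a weighted sum of squares of determinants, one for each $k$-simplex. Second, $E(a)$ becomes nef after a blowup and a vertical twist, so the numbers \eqref{Eq.IntroFormula} satisfy the Alexandrov--Fenchel inequality. The third step is linear algebra. In a suitable metric on $H^1$, the Alexandrov--Fenchel inequality makes the quadratic form $\|\cdot\|^2$ small on every decomposable unit vector. This form is also a sum of squares of decomposable functionals, and these two properties force its rank to be large.

\subsection*{Application I: Berkovich spaces}

For a variety $X$ over a complete discretely valued field $K$, we write $X\an$ for its Berkovich space over the completed algebraic closure of $K$. In the two main cases of interest, the existence of a good model need not be assumed.

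\begin{corollary}[Berkovich spaces]\label{Cor.Berkovich}
Let $K$ be a non-archimedean local field, or a complete discretely valued field of residue characteristic zero. Let $X$ be a smooth projective geometrically connected variety over $K$. Then Theorem \ref{Thm.Main} and Corollary \ref{Cor.CdF} hold with $X\an$ in place of $\Delta$.
\end{corollary}

In characteristic zero, the condition $g\leq b/2$ can be checked on the generic fiber.

\begin{corollary}[Irrational pencils]\label{Cor.Pencil}
Let $\Delta$ be the dual complex of a strictly semistable projective degeneration whose generic fiber $X$ has characteristic zero. Assume that $b=b_1(\Delta)\geq2$, and that $X_{\overline K}$ has no surjective morphism onto a smooth curve of genus greater than $b/2$. Then $b_2(\Delta)\geq b^2/4$.
\end{corollary}

\subsection*{Application II: Fundamental groups}

The numbers $b$ and $g$ and the rank of the cup product on $H^1$ depend only on the fundamental group. Thus Corollary \ref{Cor.CdF} restricts the groups that can occur.

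\begin{corollary}[Relations and coverings]\label{Cor.Groups}
Let $\Delta$ be the dual complex of a projective degeneration.
\begin{enumerate}
\item Assume that $g\leq b/2$. If $\pi_1(\Delta)$ has a presentation with $p$ generators and $r$ relations, then $r-p\geq b^2/4-b$.
\item Let $\Delta'\to\Delta$ be a connected covering of degree $N$, and let $f_2$ be the number of $2$-simplices of $\Delta$. Then $b_1(\Delta')\leq2\sqrt{Nf_2}$, unless $H^1(\Delta',\R)$ has an isotropic subspace of dimension greater than $b_1(\Delta')/2$.
\end{enumerate}
\end{corollary}

Example \ref{Ex.Generic} gives groups that have no isotropic plane and satisfy the linear bound $b_2\geq2b_1-3$, but are excluded by Corollary \ref{Cor.Groups}.

\subsection*{Future works and open problems}

Theorem \ref{Thm.Main} answers the numerical question above. It does not characterize the homotopy types of dual complexes, and the full realization problem remains open. We also do not know whether equality in \eqref{Eq.Main} forces the subalgebra generated by $H^1$ to be the cohomology of a product of graphs, or whether the constant $1/4$ can be improved when $g=1$ and $b$ is large.

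\subsection*{Related works}

The closest earlier work is Cartwright's \cite{Car1,Car2}. Proposition \ref{Prop.Index}(3) is a higher-dimensional counterpart of his tropical Hodge index theorem \cite[Theorem 1.1]{Car1}. For compact K\"ahler manifolds, inequalities of Castelnuovo--de Franchis type were proved by Catanese \cite{Cat}, Causin--Pirola \cite{CP}, Lazarsfeld--Popa \cite{LP}, and recently Du--Ling \cite{DL}. In fixed dimension, the bounds in these papers grow linearly with the irregularity.

Several of our tools are adapted from other settings. Compatible numerical classes on the components of a special fiber appear in Bloch--Gillet--Soul\'e \cite{BGS}. Proposition \ref{Prop.Harmonic} is a Bochner argument in the style of Garland \cite{Gar}, and harmonicity is tied to numerical triviality in Gubler--Jell--Rabinoff \cite{GJR}. The determinant relation in Lemma \ref{Lem.Cramer} is familiar from the theory of stresses \cite{Lee}. The ideal that we blow up is modelled on Mumford's construction \cite{Mum}.

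The choice of metric in \S\ref{ss.Semistable} is a Kempf--Ness argument \cite{KN}, close to the scalings of Forster \cite{For} and Gurvits \cite{Gur}. Bounding a rank by scaling and then comparing two traces is the method of Dvir--Saraf--Wigderson \cite{DSW} for design matrices. For diagonal forms in top degree, Theorem \ref{Thm.Rank} is an instance of the entropy bound of Anari--Oveis Gharan--Vinzant \cite{AOV} for the number of bases of a matroid. The link between Lorentzian signature and the exchange property is developed in \cite{AOV} and by Br\"and\'en--Huh \cite{BH}.

\subsection*{Outline}

Harmonic cocycles and their products are treated in \S\ref{S.Harmonic}. The classes $E(a)$ and the Alexandrov--Fenchel inequality are the subject of \S\ref{S.AF}. The rank inequality of \S\ref{S.Rank} is pure linear algebra and uses only Definition \ref{Def.Lorentzian} from the earlier sections. In \S\ref{S.Betti}, we combine these results and prove the statements above. Appendix \ref{A.Exchange} contains an exchange lemma that is used in both \S\ref{S.Rank} and \S\ref{S.Betti}.

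\subsection*{Notations and conventions}
\begin{itemize}
\item $R$ is a complete discrete valuation ring with algebraically closed residue field, of arbitrary characteristic.
\item A {\em projective degeneration} is a regular scheme $\cX$, projective and flat over $R$, whose special fiber $Y=\sum_vm_vY_v$ is connected of dimension $d\geq1$ and has simple normal crossing support. It is {\em strictly semistable} if all $m_v=1$ and the generic fiber is smooth. We fix an ample line bundle $L$ on $\cX$.
\item The dual complex $\Delta$ has one $k$-simplex $\sigma$ for each irreducible component $Y_\sigma$ of an intersection of $k+1$ distinct $Y_v$. We write $\Delta_k$ for the set of $k$-simplices.
\item A {\em vertical divisor} is a real linear combination of the $Y_v$.
\item An element of $\Sym^2U$ is {\em semipositive} if it is a sum of squares $a^2$ with $a\in U$.
\end{itemize}

\section{Harmonic cocycles}\label{S.Harmonic}

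In this section, we choose representatives for $H^1(\Delta,\R)$ such that a product vanishes in cohomology only if it vanishes on every simplex.

\subsection{Numerical classes on the special fiber}

We give a name to the inequality that appears throughout the paper.

\begin{definition}[Lorentzian form]\label{Def.Lorentzian}
Let $\cC$ be a convex cone in a real vector space $N$. A symmetric $d$-linear form $V$ on $N$ is {\em Lorentzian on $\cC$} if it is non-negative on $\cC^d$ and, when $d\geq2$,
\begin{equation}\label{Eq.AF}
V(x,y,z_3,\dots,z_d)^2\geq V(x,x,z_3,\dots,z_d)\,V(y,y,z_3,\dots,z_d)
\end{equation}
for all $x,z_3,\dots,z_d\in\cC$ and all $y\in N$.
\end{definition}

We use the Hodge index theorem in the following form \cite[Exp.~XIII, \S7]{SGA6}. Let $Z$ be a smooth irreducible projective variety of dimension $d\geq2$ over an algebraically closed field. Let $h_1,\dots,h_{d-1}\in N^1(Z)_\R$ be ample, and let $c\in N^1(Z)_\R$ satisfy $c\cdot h_1\cdots h_{d-1}=0$. Then $c^2\cdot h_2\cdots h_{d-1}\leq0$. If all $h_i$ are the class of one ample line bundle, then equality holds only for $c=0$.

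Let $N(Y)$ be the space of families $c=(c_v)$ with $c_v\in N^1(Y_v)_\R$, such that $c_v$ and $c_w$ have the same degree on every curve in $Y_v\cap Y_w$. Such a family restricts to a well-defined numerical class on each subvariety of $Y$. Hence the number $c_1\cdots c_j\cdot Z$ is defined for $c_1,\dots,c_j\in N(Y)$ and any $j$-dimensional cycle $Z$ on $Y$. We call $c$ nef (resp.\ ample) if every $c_v$ is. Divisors on $\cX$ give elements of $N(Y)$. Put
\[x_v=m_vY_v\in N(Y),\qquad y_v=m_v[Y_v].\]
Then $\sum_vy_v=[Y]$, and $\sum_vx_v=0$ because $Y$ is a principal divisor.

\begin{proposition}[Hodge index for degenerations]\label{Prop.Index}
Let $\cX$ be a projective degeneration.
\begin{enumerate}
\item If $G$ is vertical, then $G\cdot h_1\cdots h_{d-1}\cdot[Y]=0$ for all $h_i\in N(Y)$.
\item Let $h_1,\dots,h_{d-1}$ be ample and let $c\cdot h_1\cdots h_{d-1}\cdot[Y]=0$. Then there is a vertical divisor $G$, unique up to multiples of $Y$, such that $(c+G)\cdot h_1\cdots h_{d-1}\cdot y_v=0$ for all $v$.
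\item The form $(c_1,\dots,c_d)\mapsto c_1\cdots c_d\cdot[Y]$ is Lorentzian on the nef cone of $N(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q_{vw}=x_v\cdot h_1\cdots h_{d-1}\cdot y_w$. For $v\neq w$, this equals $m_vm_w\,h_1\cdots h_{d-1}\cdot[Y_v\cap Y_w]$. So the matrix $q$ is symmetric. We have $\sum_vq_{vw}=0$, and therefore $\sum_wq_{vw}=0$, which is (1).

For (2), these relations give
\[\sum_{v,w}q_{vw}t_vt_w=-\sum_{v<w}q_{vw}(t_v-t_w)^2.\]
If the $h_i$ are ample, then $q_{vw}>0$ whenever $Y_v$ and $Y_w$ are distinct and meet. Since $Y$ is connected, the kernel of $q$ consists of the constant vectors. Its image therefore consists of the vectors with sum zero, and (2) follows.

For (3), non-negativity is clear. By continuity, we may assume in \eqref{Eq.AF} that $x,z_3,\dots,z_d$ are ample. Write $z=z_3\cdots z_d$. After subtracting a multiple of $x$ from $y$, we may assume that $y\cdot x\cdot z\cdot[Y]=0$, and we have to show that $y^2\cdot z\cdot[Y]\leq0$. By (1) and (2), we may further assume that $y\cdot x\cdot z\cdot[Y_v]=0$ for each $v$. The Hodge index theorem on each $Y_v$ now gives the inequality.
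\end{proof}

\subsection{Harmonic representatives}

Blowing up the strata $Y_\sigma$ in order of increasing dimension replaces $\Delta$ by its barycentric subdivision. Hence we may and do assume, for the rest of \S\ref{S.Harmonic} and in \S\ref{S.AF}, that $\Delta$ is a simplicial complex. For $\sigma\in\Delta_k$, put
\[y_\sigma=\Big(\prod_{v\in\sigma}m_v\Big)[Y_\sigma],\qquad w_\sigma=L^{d-k}\cdot y_\sigma>0.\]
For $v\notin\tau$, we have $x_v\cdot y_\tau=y_{\tau\cup v}$ if $\tau\cup v$ is a simplex, and $Y_v\cap Y_\tau=\emptyset$ otherwise.

For a real function $\psi$ on the vertices of the closed star $\St(\tau)$, define
\[D_\tau(\psi)=\sum_{v\in\St(\tau)}\psi(v)\,x_v|_{Y_\tau}\in N^1(Y_\tau)_\R.\]
Then $D_\tau(1)=0$, and $D_\tau(\psi)|_{Y_\sigma}=D_\sigma(\psi)$ for $\sigma\supseteq\tau$. Closed stars are contractible. So a real $1$-cocycle $a$ has a primitive $\varphi$ on each $\St(v)$, unique up to a constant. The classes $D_v(\varphi)$ form an element $D(a)\in N(Y)$.

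\begin{definition}[Harmonic cocycle]
A $1$-cocycle $a$ is {\em harmonic} if $D(a)=0$. We write $\cH$ for the space of harmonic cocycles.
\end{definition}

The map $D$ is defined over $\Q$, so the rational cocycles are dense in $\cH$.

\begin{proposition}\label{Prop.Harmonic}
The map $\cH\to H^1(\Delta,\R)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $a$ be a cocycle. Using the primitive on $\St(v)$ that vanishes at $v$, we see that $D(a)\cdot y_v$ is represented by $\sum_wa(v,w)\,y_{vw}$. These cycles sum to zero, because $a(v,w)=-a(w,v)$. Therefore
\begin{equation}\label{Eq.Radical}
D(a)\cdot c_2\cdots c_d\cdot[Y]=0\quad\text{for all }c_i\in N(Y).
\end{equation}
Adding a coboundary $\delta\psi$ to $a$ adds the vertical divisor $\sum_v\psi(v)x_v$ to $D(a)$. By \eqref{Eq.Radical} and Proposition \ref{Prop.Index}(2), each cohomology class contains a unique cocycle $a$ with $D(a)\cdot L^{d-1}\cdot y_v=0$ for all $v$.

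It remains to show that this $a$ is harmonic, which is clear if $d=1$. If $d\geq2$, then the numbers $D(a)^2\cdot L^{d-2}\cdot y_v$ are non-positive by the Hodge index theorem, and their sum is zero by \eqref{Eq.Radical}. So they all vanish, and the equality case gives $D(a)=0$.
\end{proof}

\subsection{Cup products}

For functions $\psi_1,\dots,\psi_k$ on the vertices of an oriented simplex $\sigma=(v_0,\dots,v_k)$, let $[\psi_1,\dots,\psi_k]_\sigma$ be the determinant of the matrix whose rows are the values of $1,\psi_1,\dots,\psi_k$ at $v_0,\dots,v_k$. For $\alpha=a_1\wedge\cdots\wedge a_k\in\Lambda^k\cH$, with primitives $\varphi_i$ on $\sigma$, put
\[\alpha(\sigma)=[\varphi_1,\dots,\varphi_k]_\sigma=\det\big(a_i(v_{l-1},v_l)\big)_{i,l}.\]
Extending linearly, we regard each $\alpha\in\Lambda^k\cH$ as a $k$-cochain. Expanding the last determinant gives the alternating sum of the Alexander--Whitney products of $a_1,\dots,a_k$ in all orders. So $\alpha$ is a cocycle, and its class is $k!$ times the image of $\alpha$ under the cup product. We define
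\begin{equation}\label{Eq.Norm}
\|\alpha\|^2=\sum_{\sigma\in\Delta_k}w_\sigma\,\alpha(\sigma)^2.
\end{equation}

\begin{lemma}\label{Lem.Cramer}
Let $\tau$ be an oriented $j$-simplex. Let $a_1,\dots,a_j\in\cH$ have primitives $\varphi_i$ on $\St(\tau)$, and put $\alpha=a_1\wedge\cdots\wedge a_j$. For every function $\psi$ on the vertices of $\St(\tau)$, we have
\[\alpha(\tau)\,D_\tau(\psi)=\sum_{v\in\St(\tau)\setminus\tau}[\varphi_1,\dots,\varphi_j,\psi]_{(\tau,v)}\;x_v|_{Y_\tau}.\]
\end{lemma}

\begin{proof}
The function $v\mapsto[\varphi_1,\dots,\varphi_j,\psi]_{(\tau,v)}$ vanishes on the vertices of $\tau$. By expansion along the last column, it equals $\alpha(\tau)\psi$ plus a linear combination of $1,\varphi_1,\dots,\varphi_j$. Now apply $D_\tau$, which kills $1$ and each $\varphi_i$.
\end{proof}

\begin{proposition}\label{Prop.Cup}
An element $\beta\in\Lambda^k\cH$ maps to zero in $H^k(\Delta,\R)$ if and only if $\|\beta\|^2=0$.
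\end{proposition}

\begin{proof}
We may assume that $1\leq k\leq d$. Apply Lemma \ref{Lem.Cramer} with $j=k-1$ and with $\psi$ a primitive of a harmonic cocycle. The left-hand side is zero. Intersecting with $L^{d-k}\cdot y_\tau$ gives
\[\sum_vw_{\tau\cup v}\,\beta(\tau,v)=0\]
for decomposable $\beta$, and hence for all $\beta$. Thus the chain $\sum_\sigma w_\sigma\beta(\sigma)\,\sigma$ is a cycle. The cocycle $\beta$ takes the value $\|\beta\|^2$ on this cycle, so $\|\beta\|^2=0$ if $\beta$ is a coboundary. The converse is clear.
\end{proof}

\section{Alexandrov--Fenchel inequality}\label{S.AF}

In this section, we express the norms \eqref{Eq.Norm} as intersection numbers of nef classes on a suitable model.

\subsection{Main result}

Let $a\in\cH$, and let $\varphi$ be a primitive on $\St(v)$. Since $D_v(1)=D_v(\varphi)=0$, the class $D_v(\varphi^2)$ is independent of the choice of $\varphi$. These classes form an element $E(a)\in N(Y)$. The map $a\mapsto E(a)$ is quadratic, so there is a linear map
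\[\widetilde E:\Sym^2\cH\to N(Y),\qquad \widetilde E(a^2)=E(a).\]
Let $\cC\subseteq N(Y)$ be the convex cone generated by $L$ and all $E(a)$. Its elements need not be nef.

\begin{theorem}[Alexandrov--Fenchel inequality]\label{Thm.AF}
Let $\cX$ be a projective degeneration whose dual complex is simplicial.
\begin{enumerate}
\item For $a_1,\dots,a_k\in\cH$ with $k\leq d$, we have
\[E(a_1)\cdots E(a_k)\cdot L^{d-k}\cdot[Y]=\frac{2^k}{k!}\,\|a_1\wedge\cdots\wedge a_k\|^2.\]
\item The form $(c_1,\dots,c_d)\mapsto c_1\cdots c_d\cdot[Y]$ on $N(Y)$ is Lorentzian on $\cC$.
\end{enumerate}
\end{theorem}

The two parts are proved in the next two subsections.

\subsection{Intersection formula}

For $\alpha\in\Lambda^j\cH$, consider the effective $(d-j)$-cycle
\[Z_\alpha=\sum_{\tau\in\Delta_j}\alpha(\tau)^2\,y_\tau.\]
We have $Z_1=[Y]$ and $L^{d-j}\cdot Z_\alpha=\|\alpha\|^2$. So Theorem \ref{Thm.AF}(1) follows by applying the next lemma $k$ times.

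\begin{lemma}\label{Lem.Step}
Let $\alpha=a_1\wedge\cdots\wedge a_j$ with $0\leq j<d$, and let $a\in\cH$. For any product $c$ of $d-j-1$ elements of $N(Y)$, we have
\[c\cdot E(a)\cdot Z_\alpha=\frac2{j+1}\;c\cdot Z_{\alpha\wedge a}.\]
\end{lemma}

\begin{proof}
For $\tau\in\Delta_j$, let $\varphi^\tau$ be the primitive of $a$ on $\St(\tau)$ whose values at the vertices of $\tau$ sum to zero. By Lemma \ref{Lem.Cramer}, the class $\alpha(\tau)^2E(a)\cdot y_\tau$ is represented on $Y_\tau$ by
\begin{equation}\label{Eq.Local}
\sum_{v\in\St(\tau)\setminus\tau}\alpha(\tau)\,\big[\varphi_1,\dots,\varphi_j,(\varphi^\tau)^2\big]_{(\tau,v)}\;y_{\tau\cup v}.
\end{equation}
We sum \eqref{Eq.Local} over $\tau$ and compute the coefficient of $y_\sigma$, where $\sigma=(v_0,\dots,v_{j+1})$.

Let $\tau_i$ be the face of $\sigma$ opposite to $v_i$, and put $\epsilon_i=(-1)^{j+1-i}\alpha(\tau_i)$. Expansion along the last row gives
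\[[\varphi_1,\dots,\varphi_j,\psi]_\sigma=\sum_l\epsilon_l\,\psi(v_l)\]
for every $\psi$. In particular, $\sum_l\epsilon_l=0$. Let $t_0,\dots,t_{j+1}$ be the values of the primitive of $a$ on $\sigma$ with $\sum_lt_l=0$. Then $\varphi^{\tau_i}(v_l)=t_l+t_i/(j+1)$. The orientations of $(\tau_i,v_i)$ and $\sigma$ differ by $(-1)^{j+1-i}$, so the coefficient of $y_\sigma$ is
\[\sum_{i,l}\epsilon_i\epsilon_l\Big(t_l+\frac{t_i}{j+1}\Big)^2=\frac2{j+1}\Big(\sum_l\epsilon_lt_l\Big)^2=\frac2{j+1}\,(\alpha\wedge a)(\sigma)^2.\]
In the first equality, the two square terms disappear because $\sum_l\epsilon_l=0$.
\end{proof}

\subsection{Nef representatives via blowup}

Let $a\in\cH$ be integer-valued. We define an ideal sheaf $\cI_a\subseteq\cO_\cX$, equal to $\cO_\cX$ away from $Y$. Near a point that lies on exactly the components $Y_v$ with $v\in\sigma$, choose an integer-valued primitive $\varphi$ of $a$ on $\sigma$ and put
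\begin{equation}\label{Eq.Ideal}
\cI_a=\sum_{j\in\Z}\cO_\cX\Big(-\sum_{v\in\sigma}(\varphi(v)-j)^2\,m_vY_v\Big).
\end{equation}
A different choice of $\varphi$ only shifts the index $j$. Hence the local definitions glue to a coherent ideal.

\begin{lemma}\label{Lem.Nef}
Let $\cX'$ be a projective degeneration over a finite extension of $R$, with special fiber $Y'$. Let $\pi:\cX'\to\cX$ be a surjective morphism over $R$ such that $\cI_a\cdot\cO_{\cX'}=\cO_{\cX'}(-G)$ for a divisor $G$. Then $G$ is vertical and $\pi^*E(a)-G\in N(Y')$ is nef.
\end{lemma}

\begin{proof}
The first claim is clear. Let $\Gamma\subseteq Y'$ be an integral curve, and choose $v$ with $\pi(\Gamma)\subseteq Y_v$. Let $\varphi$ be an integer-valued primitive of $a$ on $\St(v)$. In a neighborhood of $Y_v$, the ideal $\cI_a$ is the sum of finitely many of the invertible ideals
\[\cI_j=\cO_\cX\Big(-\sum_{w\in\St(v)}(\varphi(w)-j)^2\,m_wY_w\Big).\]
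The function $\varphi-j$ is again a primitive of $a$, so each $\cI_j|_{Y_v}$ has numerical class $-E(a)|_{Y_v}$. Therefore $\cO(-G)|_\Gamma$ is a quotient of a direct sum of line bundles of degree $-\pi^*E(a)\cdot\Gamma$. One summand maps non-trivially, which gives $-G\cdot\Gamma\geq-\pi^*E(a)\cdot\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.AF}(2)]
Rational cocycles are dense in $\cH$. So it is enough to treat the cone generated by $L$ and $E(a_1),\dots,E(a_N)$, for finitely many integer-valued $a_i\in\cH$.

Blow up the product of the ideals $\cI_{a_i}$. By de Jong \cite[Theorem 6.5]{dJ}, an integral flat projective $R$-scheme has an alteration that is projective and strictly semistable over a finite extension of $R$, with geometrically irreducible generic fiber. Applying this to the blowup, we obtain a generically finite morphism $\pi:\cX'\to\cX$ to which Lemma \ref{Lem.Nef} applies for every $a_i$. Let $G_i$ be the corresponding vertical divisors.

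The cycle $\pi_*[Y']$ is a positive multiple of $[Y]$. Hence $\pi^*$ multiplies all $d$-fold intersection numbers by the same positive constant. By Proposition \ref{Prop.Index}(1), the intersection numbers on $Y'$ do not change when $\pi^*E(a_i)$ is replaced by the nef class $\pi^*E(a_i)-G_i$. The class $\pi^*L$ is also nef. The claim now follows from Proposition \ref{Prop.Index}(3) for $\cX'$, which does not require a simplicial dual complex.
\end{proof}

\section{Rank inequality}\label{S.Rank}

In this section, we prove the linear algebra statement behind Theorem \ref{Thm.Main}.

\subsection{Main result}

Let $U$ be a Euclidean space with orthonormal basis $u_1,\dots,u_b$. We give $\Lambda^kU$ the inner product with orthonormal basis $u_J$, $|J|=k$. We identify $\Sym^2U$ with the symmetric operators on $U$, so that $I=\sum_iu_i^2$ is the identity. Quadratic forms are likewise identified with symmetric operators.

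\begin{definition}[Pl\"ucker form]
A {\em Pl\"ucker form} of degree $n\geq1$ is a non-zero quadratic form on $\Lambda^nU$ that can be written as a finite sum
\[P=\sum_s\langle\xi_s,-\rangle^2\]
with non-zero decomposable $\xi_s\in\Lambda^nU$. Its {\em mixed form} is the symmetric $n$-linear form $V_P$ on $\Sym^2U$ determined by
\[V_P(a_1^2,\dots,a_n^2)=P(a_1\wedge\cdots\wedge a_n).\]
We call $P$ {\em Lorentzian} if $V_P$ is Lorentzian on the semipositive cone.
\end{definition}

Let $F_s\subseteq U$ be the $n$-plane of $\xi_s$. Let $\Pi_s$ and $\Pi_s^{(k)}$ be the orthogonal projections onto $F_s$ and $\Lambda^kF_s$. For $0\leq k\leq n$, define a quadratic form on $\Lambda^kU$ by
\begin{equation}\label{Eq.Contraction}
P_k(\alpha)=\sum_{|J|=n-k}P(\alpha\wedge u_J)=\sum_s|\xi_s|^2\,\big|\Pi_s^{(k)}\alpha\big|^2.
\end{equation}
Then
\begin{equation}\label{Eq.MixedContraction}
V_P(a_1^2,\dots,a_k^2,I,\dots,I)=(n-k)!\,P_k(a_1\wedge\cdots\wedge a_k).
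\end{equation}
The null space of $P_k$ consists of those $\alpha$ with $P(\alpha\wedge\beta)=0$ for all $\beta$, so it does not depend on the inner product. These null spaces, together with $\Lambda^{>n}U$, form an ideal. Let $A(P)$ be the quotient of $\Lambda^\bullet U$ by this ideal, and put
\begin{equation}\label{Eq.hk}
h_k(P)=\dim A^k(P)=\rank P_k=\dim\sum_s\Lambda^kF_s.
\end{equation}
In $A(P)$, the cup length of $W\subseteq U$ is $\cl(W)=\max_s\dim\Pi_s(W)$. We call $P$ {\em non-degenerate} if $A^1(P)=U$. The {\em slopes} of $P$ are then those of $U\subseteq A(P)$.

\begin{theorem}[Rank inequality]\label{Thm.Rank}
Let $P$ be a non-degenerate Lorentzian Pl\"ucker form with slopes $\mu_1,\dots,\mu_n$. Then $h_k(P)\geq e_k(\mu_1,\dots,\mu_n)$ for all $k$.
\end{theorem}

We first treat equal slopes, and then reduce to that case by degenerating $P$ to a product. Both steps use the following two facts.

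\begin{lemma}\label{Lem.Basic}
Let $P$ be a Lorentzian Pl\"ucker form.
\begin{enumerate}
\item Let $W_1\subseteq\cdots\subseteq W_r=U$ be subspaces, with spanning sets $T_1\subseteq\cdots\subseteq T_r$. Then there are $a_1,\dots,a_n$ with $P(a_1\wedge\cdots\wedge a_n)>0$, such that the first $\cl(W_i)$ of them lie in $T_i$ for each $i$.
\item Let $Q\neq0$ be a limit of forms $t_i\,g_i^*P$ with $t_i>0$ and $g_i\in GL(U)$. Then $Q$ is a Lorentzian Pl\"ucker form, and $h_k(Q)\leq h_k(P)$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By multilinearity, $T_i$ contains $\cl(W_i)$ elements with non-zero product in $A(P)$. By \eqref{Eq.MixedContraction}, Lemma \ref{Lem.Exchange} applies to $A(P)$ with $f(a)=a^2$ and $h=I$. So a non-zero product can be extended step by step through $T_1,\dots,T_r$.

(2) The Pl\"ucker forms of trace one are the convex hull of a compact set, so they form a compact set. Hence $Q$ is a Pl\"ucker form. The Lorentzian condition is closed, and it is invariant under $GL(U)$ and positive scalars. Finally, $h_k$ is invariant under these operations, and it is lower semicontinuous because $P_k$ depends linearly on $P$.
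\end{proof}

\subsection{Semistable case}\label{ss.Semistable}

We call a Pl\"ucker form $Q$ {\em balanced} if $V_Q(M,I,\dots,I)$ is a constant multiple of $\tr M$.

\begin{lemma}\label{Lem.Balanced}
Let $P$ be a Lorentzian Pl\"ucker form with $\cl(W)\geq(n/b)\dim W$ for all $W\subseteq U$. Then the closure of the $SL(U)$-orbit of $P$ contains a non-zero balanced form.
\end{lemma}

\begin{proof}
We first bound the trace from below on the orbit. Call an $n$-element set $J\subseteq\{1,\dots,b\}$ {\em admissible} if $|J\cap\{1,\dots,p\}|\geq np/b$ for all $p$. Let $z_1,\dots,z_b$ be any orthonormal basis. Lemma \ref{Lem.Basic}(1), applied to $T_p=\{z_1,\dots,z_p\}$, gives an admissible $J$ with $P(z_J)>0$. Since the set of orthonormal bases is compact, there is $\varepsilon>0$ such that
\[\max_{J\text{ admissible}}P(z_J)\geq\varepsilon\]
for every orthonormal basis.

For $g\in SL(U)$, diagonalize $M=\sum_i(gu_i)^2$ as $\sum_i\lambda_iz_i^2$, where $\lambda_1\geq\cdots\geq\lambda_b>0$ and $\prod_i\lambda_i=1$. For admissible $J$, summation by parts gives
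\[\sum_{i\in J}\log\lambda_i\geq\frac nb\sum_{i=1}^b\log\lambda_i=0.\]
Hence
\[\tr(g^*P)=\frac1{n!}V_P(M,\dots,M)=\sum_{|J|=n}P(z_J)\prod_{i\in J}\lambda_i\geq\varepsilon.\]

The trace is a proper function on positive semidefinite forms. So it attains its minimum on the orbit closure at some $Q$, and $Q\neq0$. The orbit closure is $SL(U)$-invariant. Therefore $V_Q(M,\dots,M)$, as a function of a positive definite $M$ of determinant one, is minimal at $M=I$. Differentiating gives $V_Q(M,I,\dots,I)=0$ for all traceless $M$.
\end{proof}

The next estimate is the central step.

\begin{proposition}\label{Prop.Trace}
If $Q$ is a balanced Lorentzian Pl\"ucker form of degree $n$, then $h_k(Q)\geq\binom nk(b/n)^k$.
\end{proposition}

\begin{proof}
Write $Q=\sum_s\langle\xi_s,-\rangle^2$ and $p_s=|\xi_s|^2$, and rescale so that $\sum_sp_s=1$. By \eqref{Eq.Contraction},
\begin{equation}\label{Eq.Mixture}
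Q_k=\sum_sp_s\Pi_s^{(k)},\qquad\tr Q_k=\binom nk.
\end{equation}
Fix $s$, and put
\[v_k=\frac1{n!}V_Q(\underbrace{\Pi_s,\dots,\Pi_s}_{k},I,\dots,I).\]
Write $\Pi_s$ as the sum of the squares of an orthonormal basis of $F_s$. Then \eqref{Eq.MixedContraction} gives
\[\tr\big(Q_k\Pi_s^{(k)}\big)=\binom nkv_k.\]
In particular, $v_0=1$ and $v_k\geq p_s>0$. Since $Q$ is balanced, $v_1=\tr\Pi_s/\tr I=n/b$. Since $Q$ is Lorentzian, $v_k^2\geq v_{k-1}v_{k+1}$ for $0<k<n$. Thus the ratios $v_{k+1}/v_k$ do not increase, and $v_k\leq(n/b)^k$.

This holds for every $s$. Averaging by means of \eqref{Eq.Mixture}, we obtain
\[\tr(Q_k^2)=\sum_sp_s\tr\big(Q_k\Pi_s^{(k)}\big)\leq\binom nk\Big(\frac nb\Big)^k.\]
The Cauchy--Schwarz inequality for the non-zero eigenvalues of $Q_k$ now gives
\[\rank Q_k\geq\frac{(\tr Q_k)^2}{\tr(Q_k^2)}\geq\binom nk\Big(\frac bn\Big)^k.\qedhere\]
\end{proof}

Lemma \ref{Lem.Balanced}, Lemma \ref{Lem.Basic}(2) and Proposition \ref{Prop.Trace} prove Theorem \ref{Thm.Rank} when all slopes are equal.

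\subsection{Degeneration to a product}

Let $U=U'\oplus U''$ be an orthogonal decomposition, and let $n=n'+n''$ with $n',n''\geq1$.

\begin{proposition}[Factorization]\label{Prop.Factor}
Let $Q=\sum_s\langle\xi'_s\wedge\xi''_s,-\rangle^2$ be a Lorentzian Pl\"ucker form, where $\xi'_s\in\Lambda^{n'}U'$ and $\xi''_s\in\Lambda^{n''}U''$ are non-zero and decomposable. Then
\[P'=\sum_s|\xi''_s|^2\langle\xi'_s,-\rangle^2\quad\text{and}\quad P''=\sum_s|\xi'_s|^2\langle\xi''_s,-\rangle^2\]
are Lorentzian Pl\"ucker forms for $U'$ and $U''$, and
\[h_k(Q)=\sum_ih_i(P')\,h_{k-i}(P'').\]
\end{proposition}

We postpone the proof and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{Thm.Rank}]
We use induction on $n$, and we may assume that the slopes are not all equal. Then the graph of $\overline\nu$ has a vertex $(n',b')$ with $0<n'<n$. At a vertex we have $\nu(n')=b'$. Since $\overline\nu$ is strictly increasing, there is a subspace $U'$ with $\dim U'=b'$ and $\cl(U')=n'$. Let $U''$ be its orthogonal complement, and put $n''=n-n'$.

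Let $g_t$ act by $t$ on $U'$ and by $1$ on $U''$. The projection $F'_s$ of $F_s$ to $U'$ has dimension $\dim\Pi_s(U')\leq n'$. Let $S$ be the non-empty set of indices for which equality holds. For $s\notin S$, we have $t^{-n'}g_t\xi_s\to0$ as $t\to\infty$. For $s\in S$, the limit is a non-zero product $\xi'_s\wedge\xi''_s$, whose factors correspond to the planes $F'_s$ and $F''_s=F_s\cap U''$. Hence
\[Q=\lim_{t\to\infty}t^{-2n'}g_t^*P=\sum_{s\in S}\langle\xi'_s\wedge\xi''_s,-\rangle^2.\]
By Lemma \ref{Lem.Basic}(2) and Proposition \ref{Prop.Factor},
\begin{equation}\label{Eq.Convolution}
h_k(P)\geq\sum_ih_i(P')\,h_{k-i}(P'').
\end{equation}

We next compare the slopes. Write $\cl'$ and $\cl''$ for the cup lengths in $A(P')$ and $A(P'')$. Let $W'\subseteq U'$ and $W''\subseteq U''$. For $s\in S$, the pairing of $W'$ with $F_s$ has the same rank as its pairing with $F'_s$. The rank of the pairing of $U'\oplus W''$ with $F_s$ is $n'$ plus the rank of the pairing of $W''$ with $F''_s$. By Lemma \ref{Lem.Basic}(1) for the chain $W'\subseteq U'\subseteq U'\oplus W''\subseteq U$, a single index $s$ attains the cup lengths of all four spaces, and this index lies in $S$. Therefore
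\[\cl'(W')=\cl(W'),\qquad\cl''(W'')=\cl(U'\oplus W'')-n'.\]
It follows that the functions $\nu'$ and $\nu''$ of $P'$ and $P''$ satisfy
\[\nu'(j)\leq\overline\nu(j),\qquad\nu''(j)\leq\overline\nu(n'+j)-b',\]
with equality at both endpoints. In particular, $P'$ and $P''$ are non-degenerate. Their slopes are majorized by $(\mu_1,\dots,\mu_{n'})$ and $(\mu_{n'+1},\dots,\mu_n)$, respectively.

The elementary symmetric polynomials are Schur-concave on the positive orthant \cite[3.F.1]{MOA}. So the induction hypothesis gives
\[h_i(P')\geq e_i(\mu_1,\dots,\mu_{n'}),\qquad h_i(P'')\geq e_i(\mu_{n'+1},\dots,\mu_n).\]
Substituting these bounds in \eqref{Eq.Convolution} proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop.Factor}]
For an $n'$-tuple $\mathbf M'$ in $\Sym^2U'$ and an $n''$-tuple $\mathbf M''$ in $\Sym^2U''$, write $V(\mathbf M';\mathbf M'')$ for the value of $V_Q$. If the arguments of $V_Q$ are divided between $\Sym^2U'$ and $\Sym^2U''$ in any other proportion, then the value is zero. Let $I'$ and $I''$ be the identities of $U'$ and $U''$, and let $\mathbf I'$ and $\mathbf I''$ be the corresponding constant tuples. Then
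\begin{equation}\label{Eq.Marginals}
V(\mathbf M';\mathbf I'')=n''!\,V_{P'}(\mathbf M'),\qquad V(\mathbf I';\mathbf M'')=n'!\,V_{P''}(\mathbf M'').
\end{equation}
Hence $P'$ and $P''$ are Lorentzian.

Assume that all entries of $\mathbf M'$ and $\mathbf M''$ are positive definite on $U'$ and $U''$, respectively. Then $V(\mathbf M';\mathbf M'')>0$. Omit one entry from each tuple. What remains is a non-zero pairing $\beta$ between $\Sym^2U'$ and $\Sym^2U''$. The associated symmetric form on $\Sym^2U'\oplus\Sym^2U''$ vanishes on both summands, so it has $\rank\beta$ positive eigenvalues. By \eqref{Eq.AF} with $x=I'+I''$, it has only one. Thus $\rank\beta=1$.

Consequently, the factor by which $V(\mathbf M';\mathbf M'')$ changes when one entry of $\mathbf M'$ is replaced by $I'$ does not depend on any one entry of $\mathbf M''$. It is therefore independent of $\mathbf M''$. Replacing the entries of $\mathbf M'$ one at a time, we find
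\[V(\mathbf M';\mathbf M'')\,V(\mathbf I';\mathbf I'')=V(\mathbf M';\mathbf I'')\,V(\mathbf I';\mathbf M'').\]
By multilinearity, this identity holds for all tuples. We take squares as entries and use \eqref{Eq.Marginals}. For decomposable $\alpha'\in\Lambda^{n'}U'$ and $\alpha''\in\Lambda^{n''}U''$, we obtain
\[(\tr Q)\,Q(\alpha'\wedge\alpha'')=P'(\alpha')\,P''(\alpha'').\]

Now consider the quadratic form
\[T=(\tr Q)\,Q-\sum_{s,t}|\xi''_s|^2|\xi'_t|^2\,\langle\xi'_s\wedge\xi''_t,-\rangle^2.\]
It is a linear combination $\sum c_{st}\langle\xi'_s\wedge\xi''_t,-\rangle^2$, and we have just shown that it vanishes on every $\xi'_s\wedge\xi''_t$. So $\tr(T^2)=\sum c_{st}T(\xi'_s\wedge\xi''_t)=0$, and $T=0$. We may therefore compute $h_k(Q)$ by \eqref{Eq.hk} from the planes $F'_s\oplus F''_t$ of the vectors $\xi'_s\wedge\xi''_t$. Since
\[\sum_{s,t}\Lambda^k(F'_s\oplus F''_t)=\bigoplus_i\Big(\sum_s\Lambda^iF'_s\Big)\otimes\Big(\sum_t\Lambda^{k-i}F''_t\Big),\]
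the formula for $h_k(Q)$ follows.
\end{proof}

\section{Betti numbers}\label{S.Betti}

In this section, we apply the rank inequality to the norm \eqref{Eq.Norm}.

\subsection{Main result}

We prove Theorem \ref{Thm.Main} for an arbitrary subspace of $H^1$, because this form is needed for Berkovich spaces.

\begin{theorem}[Product inequality for subspaces]\label{Thm.Subspace}
Let $\Delta$ be the dual complex of a projective degeneration. Let $U\subseteq H^1(\Delta,\R)$ be a non-zero subspace with slopes $\mu_1,\dots,\mu_n$, and let $A\subseteq H^*(\Delta,\R)$ be the subalgebra generated by $U$. Then $\dim A^k\geq e_k(\mu_1,\dots,\mu_n)$ for all $k$.
\end{theorem}

\begin{proof}
We may assume that $\Delta$ is simplicial. By Proposition \ref{Prop.Harmonic}, we regard $U$ as a subspace of $\cH$. Choose any inner product on $U$, and let $P$ be the restriction of $\|\cdot\|^2$ to $\Lambda^nU$. It is non-zero by Proposition \ref{Prop.Cup}. Each functional $\alpha\mapsto\alpha(\sigma)$ is a determinant of $n$ linear functionals, so $P$ is a Pl\"ucker form. By Theorem \ref{Thm.AF}(1),
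\[V_P(M_1,\dots,M_n)=\frac{n!}{2^n}\,\widetilde E(M_1)\cdots\widetilde E(M_n)\cdot L^{d-n}\cdot[Y].\]
Hence $P$ is Lorentzian by Theorem \ref{Thm.AF}(2).

If $\alpha\in\Lambda^kU$ vanishes in $A$, then so does every $\alpha\wedge\beta$. By Proposition \ref{Prop.Cup}, $\alpha$ then vanishes in $A(P)$. Thus $A(P)$ is a quotient of $A$, and $\dim A^k\geq h_k(P)$.

By Theorem \ref{Thm.AF} and Proposition \ref{Prop.Cup}, Lemma \ref{Lem.Exchange} applies to $A$ with $f=E$ and $h=L$. So any non-zero product $a_1\cdots a_j$ in $A$ extends to a non-zero product of $n$ elements of $U$, and it remains non-zero in $A(P)$. Therefore $P$ is non-degenerate, and cup lengths in $A$ and $A(P)$ agree. The slopes of $P$ are then $\mu_1,\dots,\mu_n$, and Theorem \ref{Thm.Rank} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.CdF}]
Part (2) is immediate. For (1), note that $\mu_1=\max_j\nu(j)/j$. Here $\nu(1)=g$, and $\nu(j)/j\leq b/2$ for $j\geq2$. If $g\leq b/2$, then $\mu_1\leq b/2$, so
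\[e_2(\mu)=\frac12\Big(b^2-\sum_j\mu_j^2\Big)\geq\frac12(b^2-\mu_1b)\geq\frac{b^2}4.\]
If $g\geq b/2$, then $\mu_1=g$, and $e_2(\mu)\geq\mu_1(b-\mu_1)=g(b-g)$.
\end{proof}

\subsection{Berkovich spaces}

We use two theorems of Berkovich.
\begin{enumerate}
\item[B1)] If $X$ has a strictly semistable projective model, then $X\an$ is homotopy equivalent to its dual complex. If $X$ is a product of such varieties, then $X\an$ is homotopy equivalent to the product of the dual complexes \cite[\S5]{Ber1}.
\item[B2)] Let $X$ be a variety over a local field, and let $\ell$ be a prime different from the residue characteristic. Then the natural map $H^*(X\an,\Q_\ell)\to H^*_\et(X_{\overline K},\Q_\ell)$ identifies the source with the weight zero part of the target. In particular, it is injective \cite{Ber2}.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{Cor.Berkovich}]
The space $X\an$ does not change under finite extensions of $K$, or on passing to the completed maximal unramified extension. In residue characteristic zero, $X$ acquires a strictly semistable projective model after such extensions \cite{KKMS,Tem}. So B1 reduces the claim to Theorem \ref{Thm.Main}.

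Let $K$ be a local field. By \cite[Theorem 6.5]{dJ}, after a finite extension there is an alteration $X'\to X$ such that $X'$ is geometrically connected and has a strictly semistable projective model. Both varieties are smooth and projective, so pullback is injective on $\ell$-adic cohomology. By B2, the ring homomorphism $H^*(X\an,\Q)\to H^*((X')\an,\Q)$ is injective. By B1, its target is the cohomology of a dual complex. Now apply Theorem \ref{Thm.Subspace} to the image of $H^1(X\an,\R)$. The proof of Corollary \ref{Cor.CdF} uses only \eqref{Eq.Main}, so it applies as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.Pencil}]
Sending a point of $Y$ to the smallest stratum containing it gives a Zariski-continuous map to the face poset of $\Delta$. Together with proper base change, this gives ring homomorphisms
\[H^*(\Delta,\Z/\ell^i)\to H^*_\et(Y,\Z/\ell^i)\cong H^*_\et(\cX,\Z/\ell^i)\to H^*_\et(X_{\overline K},\Z/\ell^i).\]
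A connected finite covering of $\Delta$ induces a finite \'etale cover of $\cX$ with connected and reduced special fiber. The generic fiber of this cover is then geometrically connected. So the composite map is injective in degree one.

Descend $X_{\overline K}$ to a countable algebraically closed field and embed that field in $\C$. Passing to the limit over $i$ and extending scalars along an embedding $\Z_\ell\subset\C$, we obtain a ring homomorphism $H^*(\Delta,\C)\to H^*(X(\C),\C)$ that is injective in degree one.

Suppose that $g>b/2$. Then $g\geq2$, and $H^1(X(\C),\C)$ contains an isotropic subspace of dimension $g$. By Catanese \cite[Theorem 1.10]{Cat}, an isotropic subspace of dimension $g\geq2$ is pulled back from a fibration over a curve of genus at least $g$. Such a fibration specializes to one over $\overline K$, contrary to the hypothesis. Hence $g\leq b/2$, and Corollary \ref{Cor.CdF}(1) applies.
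\end{proof}

\begin{example}[Products of curves]\label{Ex.Product}
Fix integers $g_1\geq\cdots\geq g_n\geq1$. Choose curves over $\C((t))$ with strictly semistable models whose dual graphs $\Gamma_j$ have $b_1(\Gamma_j)=g_j$. After a finite extension, their product has a strictly semistable projective model. By B1, its dual complex is homotopy equivalent to $\prod_j\Gamma_j$. So $b_k=e_k(g_1,\dots,g_n)$.

Write $H^1=\bigoplus_jU_j$ with $U_j=H^1(\Gamma_j,\R)$. The subspace $U_1\oplus\cdots\oplus U_j$ has cup length $j$. Conversely, vectors whose first non-zero components lie in distinct summands have non-zero product. So if $\cl(W)\leq j$, the pivots of an echelon basis of $W$ lie in at most $j$ summands. It follows that $\nu(j)=g_1+\cdots+g_j$. The slopes are $g_1,\dots,g_n$, and \eqref{Eq.Main} is an equality for every $k$.
\end{example}

\subsection{Fundamental groups}

\begin{proof}[Proof of Corollary \ref{Cor.Groups}]
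(1) Let $\pi=\pi_1(\Delta)$. The cup product on $H^1(\Delta,\R)=H^1(\pi,\R)$ factors through $H^2(\pi,\R)$, so $b_2(\pi)\geq b^2/4$ by Corollary \ref{Cor.CdF}(1). The presentation complex has Euler characteristic $1-p+r$, first Betti number $b$, and second Betti number at least $b_2(\pi)$. Hence $r-p\geq b^2/4-b$.

(2) The covering $\Delta'$ defines a finite \'etale cover of $Y$. Since $R$ is complete, it extends to a finite \'etale cover of $\cX$. This is a projective degeneration with dual complex $\Delta'$. Outside the stated exception, Corollary \ref{Cor.CdF}(1) gives $b_1(\Delta')^2/4\leq b_2(\Delta')\leq Nf_2$.
\end{proof}

\begin{example}[Generic commutator relations]\label{Ex.Generic}
Let $b\geq7$, and choose an integer $r$ with $2b-3\leq r<b^2/4$. Take a general linear map $\Lambda^2\Q^b\to\Q^r$ with integer matrix $(c^l_{ij})$, and put
\[\pi=\Big\langle z_1,\dots,z_b\ \Big|\ \prod_{i<j}[z_i,z_j]^{c^l_{ij}},\ 1\leq l\leq r\Big\rangle.\]
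The chosen map is the cup product of the presentation complex. The Grassmannian of planes in $\C^b$ has dimension $2b-4<r$, so there is no isotropic plane, even over $\C$. Thus $g=1$ and $b_2(\pi)=r\geq2b-3$. However, $r-b<b^2/4-b$. By Corollary \ref{Cor.Groups}(1), $\pi$ is not the fundamental group of the dual complex of any projective degeneration.
\end{example}

\appendix

\section{Exchange property}\label{A.Exchange}

Here we show that the Lorentzian condition allows non-zero products to be extended. This is a form of the fact that the support of a Lorentzian polynomial satisfies the exchange axiom \cite{BH}. We include a direct proof.

\begin{lemma}\label{Lem.Exchange}
Let $A$ be a graded quotient algebra of $\Lambda^\bullet U$ with $A^j=0$ for $j>d$. Let $V$ be a $d$-linear form that is Lorentzian on a cone $\cC$. Assume that there are a map $f:U\to\cC$ and an element $h\in\cC$ such that, for all $j\leq d$ and $a_i\in U$,
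\[a_1\cdots a_j\neq0\text{ in }A\iff V(f(a_1),\dots,f(a_j),h,\dots,h)\neq0.\]
Call a finite subset of $U$ {\em independent} if its product in $A$ is non-zero. If $S$ and $T$ are independent and $|T|>|S|$, then $S\cup\{c\}$ is independent for some $c\in T\setminus S$.
\end{lemma}

\begin{proof}
Subsets of independent sets are independent. We first treat the case $S=S_0\cup\{a\}$ and $T=S_0\cup\{c,c'\}$. Let $B$ be the bilinear form obtained from $V$ by filling $d-2$ arguments with the $f(z)$ for $z\in S_0$ and with copies of $h$. Put $x=f(c)+f(c')$. Then $B(x,x)>0$, so $B$ is negative semidefinite on $x^\perp$ by \eqref{Eq.AF}.

Suppose that neither $S\cup\{c\}$ nor $S\cup\{c'\}$ is independent. Then $f(a)\in x^\perp$. Also $B(f(a),f(a))=0$, because $a\cdot a=0$ in $A$. A null vector of a semidefinite form lies in its radical. So $f(a)$ is orthogonal to $x^\perp$ as well as to $x$. In particular $B(f(a),h)=0$, which contradicts the independence of $S$.

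In general, we use induction on $|S\setminus T|$. The case $S\subseteq T$ is clear. Otherwise, choose $a\in S\setminus T$ and put $S_0=S\setminus\{a\}$. By induction, there is $c\in T\setminus S$ such that $S_0\cup\{c\}$ is independent. By induction again, there is another $c'\in T\setminus S$ such that $S_0\cup\{c,c'\}$ is independent. The first case now shows that $S\cup\{c\}$ or $S\cup\{c'\}$ is independent.
\end{proof}

\end{document}
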